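# A uniform improvement of Hommel's procedure under positive dependence and its application to step-up multiple tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Confirmatory studies often test several positively dependent endpoints, and Hommel's procedure of 1988 is the benchmark for controlling the familywise error rate in this setting. The sharper procedures of Rom (1990) and of Gou, Tamhane, Xi and Rom (2014) were derived for independent p-values, and their use under positive dependence has rested on simulation. We settle their validity for every number of hypotheses and every level, with three results: i) the hybrid procedure of Gou et al. with constants $(j+1)/(2j)$ is valid under positive regression dependence, and it stays valid when all of Hommel's rejections are added to it, so Hommel's procedure can be uniformly improved with no further assumption; ii) Rom's procedure and the exactly calibrated hybrid procedure are not valid, even under multivariate total positivity, and we determine all valid constants in both families; iii) no valid monotone improvement of the new procedure can make an extra rejection unless at least two p-values lie in $(\alpha/2,\alpha]$. The new rejection threshold is never smaller than Hommel's and can be almost twice as large.

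## 1 Introduction

Clinical trials commonly evaluate a treatment on several endpoints, doses or patient subgroups. The test statistics share patients or a control arm, so they tend to be positively dependent, with correlations that are rarely known. A confirmatory analysis must control the familywise error rate (FWER), which is the probability of rejecting at least one true null hypothesis. It is therefore important to know how much power is available when positive dependence is the only assumption.

We first review the main developments. Simes (1986) proposed a test of an intersection hypothesis and proved its validity for independent p-values. Hochberg (1988) and Hommel (1988) derived multiple testing procedures from it, and Hommel (1989) showed that his procedure rejects everything that Hochberg's does. Sarkar (1998) proved the Simes inequality under multivariate total positivity of order two (MTP$_2$). Benjamini and Yekutieli (2001) obtained it under positive regression dependence on a subset (PRDS). These results justify both procedures for positively dependent data.

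In parallel, more powerful procedures were developed under independence. Rom (1990) enlarged Hochberg's constants so that the error rate is exactly $\alpha$. Guo (2009) and Finner and Gontscharuk (2009) studied Bonferroni rules with an estimated number of true nulls. Hommel's procedure is also not consonant: it can reject an intersection without rejecting any of its members. This often leaves room for improvement (Romano et al., 2011; Goeman et al., 2021).

Gou et al. (2014), the work closest to ours, used this room to construct hybrid Hochberg–Hommel procedures. They gave exact constants and recommended the simpler approximation $c_j=(j+1)/(2j)$. They established FWER control under independence and supported it under dependence by simulation. The hybrid procedure can reject when the Simes test accepts, so the Simes inequality does not cover it. To the best of our knowledge, its validity under positive dependence has remained open for a general number of hypotheses, as has that of Rom's procedure.

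This paper makes three contributions. First, we prove that the recommended hybrid procedure controls the FWER under positive regression dependence, and that the *union* of its rejections with Hommel's does too. Hommel's procedure is therefore inadmissible under this assumption for three or more hypotheses. Second, we show that Hochberg's constants $\alpha/j$ and the hybrid constants $(j+1)/(2j)$ are the largest valid ones in their families, which rules out Rom's constants and the exact hybrid constants. Third, we bound the rejections of every valid monotone improvement. The proposed procedure attains this bound whenever at most one p-value lies in $(\alpha/2,\alpha]$.

Section 2 presents the framework, the procedure and the main results. Section 3 reports exact error rates, Section 4 gives an illustration, and Section 5 discusses limitations. The proofs are in Appendices A–D.

## 2 Methodology

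### 2.1 Testing Framework and Existing Procedures

Consider hypotheses $H_1,\ldots,H_n$, $n\ge2$, with p-values $p=(p_1,\ldots,p_n)\in[0,1]^n$, and fix $\alpha\in(0,1)$. Write $q_1\ge\cdots\ge q_n$ for the p-values in **decreasing** order, and $I_0$ for the index set of the true nulls. Inequalities between vectors are coordinatewise. A set $D$ is increasing if $x\in D$ and $x\le x'$ imply $x'\in D$.

A *step-up procedure* with constants $\alpha=r_1\ge\cdots\ge r_n\ge0$ finds the smallest $j$ with $q_j\le r_j$ and rejects every $H_i$ with $p_i\le r_j$. If there is no such $j$, it rejects nothing. Hochberg's constants are $r_j=\alpha/j$. Rom's begin with $\alpha$, $\alpha/2$ and $\alpha/3+\alpha^2/12$.

*Hommel's procedure* rejects $H_i$ if $p_i\le\alpha/h$, where
$$
h=\max\Big\{k\in\{1,\ldots,n\}:\ q_l>\frac{k-l+1}{k}\,\alpha\ \text{ for all } l=1,\ldots,k\Big\}. \tag{1}
$$
We set $h=1$ if this set is empty, which happens exactly when all p-values are at most $\alpha$.

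A *hybrid procedure* has constants $1=c_1\ge\cdots\ge c_{n-1}$ with $c_j\ge1/j$. It rejects $H_i$ if $p_i\le\alpha/J$, where
$$
J=\min\{j\in\{1,\ldots,n-1\}:\ q_j\le c_j\alpha\}, \tag{2}
$$
and $J=n$ if this set is empty. Unless stated otherwise, we use
$$
c_j=\frac{j+1}{2j},\qquad j\ge1, \tag{3}
$$
and speak of *the* hybrid procedure. Since $c_j\ge1/j$, it rejects everything that Hochberg's procedure does.

### 2.2 The Hommel–Hybrid Union

We propose the following rule, called the Hommel–hybrid union (HHU):
$$
\text{reject } H_i \quad\text{if and only if}\quad p_i\le\frac{\alpha}{\min(h,J)}. \tag{4}
$$
Pooling the rejections of two level-$\alpha$ procedures usually inflates the error rate. Our main result shows that here it does not.

**Theorem 1.** *Suppose that the null p-values $p_{I_0}=(p_i)_{i\in I_0}$ satisfy the following conditions for every $i\in I_0$.*

1. *$P(p_i\le t)\le t$ for all $t\in[0,1]$.*
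2. *For every increasing Borel set $D\subseteq[0,1]^{I_0}$, the function $t\mapsto P(p_{I_0}\in D\mid p_i\le t)$ is non-decreasing on $\{t:P(p_i\le t)>0\}$.*

*Then the HHU procedure (4) has FWER at most $\alpha$. In particular, so does the hybrid procedure.*

The proof is in Appendix A. Nothing is assumed about the p-values of the false nulls, including their dependence on the true nulls. Condition (2) is implied by PRDS (Blanchard and Roquain, 2008). It holds for independent p-values, for MTP$_2$ densities, and for one-sided Gaussian tests with non-negative correlations (Benjamini and Yekutieli, 2001). We call a procedure *valid under positive dependence* if its FWER is at most $\alpha$ for every $I_0$ and every distribution satisfying conditions (1) and (2).

The usual proof of the Simes inequality assigns to each null p-value one threshold, which decreases as the other p-values increase. We assign a two-point distribution of thresholds and require only that its quantile function be monotone in the other p-values. This lets a moderately small p-value pay for part of the rejection of a smaller one. The distribution appears only in the proof, and the rule (4) is deterministic.

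**Remark 1:** HHU strictly improves Hommel's procedure for every $n\ge3$. At $p=(1,0.7\alpha,0.4\alpha,0,\ldots,0)$ we have $h=3$ and $J=2$, so HHU rejects $H_3$ and Hommel's procedure does not. It strictly improves the hybrid procedure for every $n\ge5$. At $p=(1,0.78\alpha,0.78\alpha,0.78\alpha,0.24\alpha,0,\ldots,0)$ we have $h=4$ and $J=5$, and $H_5$ is the extra rejection.

**Remark 2:** If $q_j\le c_j\alpha$, then no $k\ge2j$ satisfies the inequalities in (1). Hence $h\le2J-1$. Equality holds, with $J=j\ge2$, when $j-1$ p-values exceed $\alpha$, another $j$ equal $c_j\alpha$, and the rest are smaller. The HHU threshold can thus be $2-1/j$ times Hommel's. Also, since $c_j>1/2$,
$$
J\le 1+\#\{l:p_l>\alpha/2\}. \tag{5}
$$
So the adaptive Bonferroni rule that divides $\alpha$ by the right side of (5) is valid under positive dependence.

### 2.3 Optimality and Sharp Critical Constants

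A procedure is a Borel map $p\mapsto\mathcal R(p)\subseteq\{1,\ldots,n\}$ giving the rejected indices. It is *monotone* if $p'\le p$ implies $\mathcal R(p')\supseteq\mathcal R(p)$. It *contains* another procedure if it makes all of that procedure's rejections at every $p$. All the procedures above are monotone.

**Theorem 2.** *Let $\mathcal R$ be monotone and valid under positive dependence.*

1. *If $\mathcal R$ contains Hochberg's procedure, then for every $p$ and every $i\in\mathcal R(p)$,*
$$
p_i\le\frac{\alpha}{1+\#\{l\ne i:\ p_l>\alpha\}}. \tag{6}
$$
2. *If $\mathcal R$ contains the hybrid procedure, then $\mathcal R$ agrees with the hybrid procedure and with HHU at every $p$ that has at most one coordinate in $(\alpha/2,\alpha]$.*

The proof is in Appendix C. Comparing (5) with (6) shows what remains to be gained. Every valid monotone improvement of Hochberg's procedure must count the p-values above $\alpha$, and HHU counts at most those above $\alpha/2$. The next result determines the valid members of the two families in Section 2.1.

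**Theorem 3.** *For every $n\ge2$ and $\alpha\in(0,1)$, the following hold.*

1. *A step-up procedure with $r_1=\alpha$ is valid under positive dependence if and only if $r_j\le\alpha/j$ for all $j\le n$.*
2. *A hybrid procedure is valid under positive dependence if and only if $c_j\le(j+1)/(2j)$ for all $j\le n-1$.*

The proof is also in Appendix C. It follows that Rom's procedure is invalid for every $n\ge3$. Exact calibration of the hybrid constants under independence forces $c_3>2/3$ (Appendix D), so that version is invalid for every $n\ge4$.

**Remark 3:** The counterexamples behind Theorems 2 and 3 have exactly uniform null p-values with an MTP$_2$ density. Both theorems therefore remain true if validity is required only for this smaller class.

### 2.4 Computation and Adjusted p-values

After sorting, $J$ is found in one pass, and $h$ can be found in linear time (Meijer et al., 2019). The hybrid procedure rejects $H_i$ exactly when $np_i\le\alpha$, or when some $j<n$ has both $q_j\le c_j\alpha$ and $jp_i\le\alpha$. If $\tilde p_i^{\,\mathrm{Hom}}$ is Hommel's adjusted p-value, the HHU adjusted p-value is therefore
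$$
\tilde p_i=\min\Big\{\tilde p_i^{\,\mathrm{Hom}},\ \min_{1\le j<n}\max\Big(\frac{2j}{j+1}\,q_j,\ jp_i\Big)\Big\}.
$$
The term $np_i$ can be omitted because $\tilde p_i^{\,\mathrm{Hom}}\le np_i$.

## 3 Numerical Studies

We compare the procedures in a model where the error rates have closed forms, so no simulation is involved.

### 3.1 Data Generating Scenarios

Take three true nulls, fix $s\in(0,\alpha]$, and put $\theta=(\alpha-s)/(1-s)$. With probability $\theta$, all three p-values are labelled small. Otherwise each is labelled small independently with probability $s$. Given the labels, the p-values are independent, uniform on $[0,\alpha]$ if small and uniform on $(\alpha,1]$ if not. By Appendix B, the marginals are uniform and the joint density is MTP$_2$.

**Scenario A: Independence.** Here $s=\alpha$.

**Scenario B: Positive dependence.** Here $s=\alpha/2$.

### 3.2 Numerical Results

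Let $V_k$ be the probability of at least one rejection given that exactly $k$ p-values are small. All the procedures have $V_0=0$ and $V_3=1$. The expected fraction of small p-values is $\alpha$, so
$$
\mathrm{FWER}=\alpha+3(1-\alpha)s\Big\{(1-s)\big(V_1-\tfrac13\big)+s\big(V_2-\tfrac23\big)\Big\}. \tag{7}
$$
Table 1 reports the results. The values of $V_1$ and $V_2$ are derived in Appendix D.

**Table 1.** FWER for three true nulls. The last two columns use $\alpha=0.05$.

| Procedure | $V_1$ | $V_2$ | FWER | Scenario A | Scenario B |
|---|---|---|---|---|---|
| Hochberg | $1/3$ | $7/12$ | $\alpha-(1-\alpha)s^2/4$ | 0.049406 | 0.049852 |
| Hommel | $1/3$ | $23/36$ | $\alpha-(1-\alpha)s^2/12$ | 0.049802 | 0.049951 |
| HHU | $1/3$ | $2/3$ | $\alpha$ | 0.050000 | 0.050000 |
| Rom | $(4+\alpha)/12$ | $(7+\alpha)/12$ | $\alpha+(1-\alpha)s(\alpha-s)/4$ | 0.050000 | 0.050148 |

HHU uses the full level throughout this family. Rom's procedure exceeds the level for every $s<\alpha$, although the excess is numerically small.

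## 4 Illustration with Ten Endpoints

Consider the following constructed p-values, tested at $\alpha=0.05$:
$$
0.67,\ 0.41,\ 0.20,\ 0.08,\ 0.029,\ 0.026,\ 0.022,\ 0.018,\ 0.009,\ 0.006 .
$$
Six are below $0.05$, but $q_j>\alpha/j$ for every $j$, so Hochberg's procedure rejects nothing. In (1), $k=10$ fails because $q_5\le0.03$, while $k=9$ satisfies all the inequalities. Hommel's threshold is $0.05/9\approx0.0056$, so his procedure also rejects nothing.

In (2), the four largest p-values exceed $\alpha$ and $q_5=0.029\le c_5\alpha=0.03$. Hence $J=5$, the HHU threshold is $0.01$, and two hypotheses are rejected. By (6), no valid monotone procedure containing Hochberg's can reject a third.

## 5 Discussion

We have shown that Hommel's procedure can be uniformly improved under the positive regression dependence assumption that is normally used to justify it. The same proof establishes the validity of the hybrid procedure recommended by Gou et al. (2014). Their constants $(j+1)/(2j)$, introduced as an approximation under independence, are exactly the largest valid constants under positive dependence. Hochberg's constants have the same property among step-up procedures with $r_1=\alpha$.

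Several questions remain. We have not shown that HHU is admissible for general $n$, since Theorem 2 leaves room when two or more p-values lie in $(\alpha/2,\alpha]$. Our counterexamples are not Gaussian, so they do not exclude the validity of Rom's constants within particular parametric models. Two-sided Gaussian tests with arbitrary correlations need not satisfy condition (2) of Theorem 1; see Zhang (2026) for recent work on the Simes inequality in that setting. Extensions to weighted hypotheses would also be useful.

## Supplementary Material

### Appendix A: Proof of Theorem 1

We use the following form of the dependency control lemma of Blanchard and Roquain (2008). Its telescoping proof goes back to Benjamini and Yekutieli (2001) and is included for completeness.

**Lemma 1.** *Assume conditions (1) and (2) of Theorem 1. Let $i\in I_0$, and let $\tau:[0,1]^{I_0}\to(0,1]$ be a non-increasing Borel function with finitely many values. Then*
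$$
E\left[\frac{\mathbf 1\{p_i\le\tau(p_{I_0})\}}{\tau(p_{I_0})}\right]\le1 .
$$

*Proof.* Let $t_1<\cdots<t_M$ be the values of $\tau$. The sets $D_k=\{\tau\le t_k\}$ are increasing. Put $D_0=\emptyset$. Let $k_0$ be the first index with $P(p_i\le t_{k_0})>0$; if there is none, the expectation is zero. For $k\ge k_0$, write $P_k$ for the law of $p_{I_0}$ given $p_i\le t_k$. By condition (1), the expectation equals
$$
\sum_{k\ge k_0}\frac{P(p_i\le t_k)}{t_k}\,P_k(D_k\setminus D_{k-1})\ \le\ \sum_{k\ge k_0}\{P_k(D_k)-P_k(D_{k-1})\}.
$$
By condition (2), $P_k(D_{k-1})\ge P_{k-1}(D_{k-1})$ for $k>k_0$. The last sum is therefore at most $P_M(D_M)=1$. $\square$

We construct non-negative variables $w_i$, each with mean at most $\alpha$, whose average is at least one whenever an error occurs. Dividing an error budget among the nulls is a standard device (see Fithian and Lei, 2022), and the last step amounts to averaging e-values (Vovk and Wang, 2021). The new ingredient is the choice of the $w_i$.

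Let $m=|I_0|$, and assume $m\ge1$, as otherwise there is nothing to prove. Write $x=(x_1,\ldots,x_m)$ for the null p-values and $y_1\ge\cdots\ge y_m$ for their ordered values. For $j=1,\ldots,m$, define
$$
\gamma_j=\max\Big\{\frac{m-j+1}{m},\ c_j\Big\}
=\begin{cases}(m-j+1)/m, & j\le m/2,\\[2pt] c_j, & j>m/2.\end{cases}
$$
The second equality holds because the two terms are $1-(j-1)/m$ and $1-(j-1)/(2j)$. The sequence $\gamma_j$ is non-increasing, and $\gamma_j\ge1/j$. Let
$$
L(x)=\min\{j\le m:\ y_j\le\gamma_j\alpha\},\qquad \min\emptyset=\infty .
$$
Order statistics are non-decreasing in $x$, so $L$ is too. Define the event
$$
\mathcal E=\{L\le m/2\}\ \cup\ \{m/2<L\le m,\ y_m\le\alpha/L\}.
$$

**Step 1: A false rejection implies $\mathcal E$.** Suppose that $\mathcal E$ fails, and put $k=\min(L,m)$. Then $y_l>\gamma_l\alpha$ for all $l<k$. Also $y_m>\alpha/k$. For $L\le m$ this is the failure of $\mathcal E$, and for $L=\infty$ it follows from $y_m>\gamma_m\alpha\ge\alpha/m$.

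The null p-values are among the $n$ p-values, so $q_l\ge y_l$ for $l\le m$. Hence $q_l>c_l\alpha$ for all $l<k$, which gives $J\ge k$. Moreover,
$$
q_l>\frac{m-l+1}{m}\,\alpha\ge\frac{k-l+1}{k}\,\alpha\quad(l<k),\qquad q_k\ge y_m>\frac{\alpha}{k},
$$
which gives $h\ge k$. Thus $y_m>\alpha/k\ge\alpha/\min(h,J)$, and HHU rejects no true null.

**Step 2: Construction of the weights.** For $i\le m$, let $L_i$ be the value of $L$ after $x_i$ is replaced by $0$. Then $L_i\in\{1,\ldots,m\}$, and $L_i$ is non-decreasing in $x$. Define
$$
a_i=\begin{cases}
0, & L_i\le m/2,\\
1-c_{L_i}, & L_i>m/2 \text{ and } x_l\le\alpha/L_i \text{ for some } l\ne i,\\
1, & L_i>m/2 \text{ and } x_l>\alpha/L_i \text{ for all } l\ne i.
\end{cases}
$$
We claim that $a_i$ is non-decreasing in $x$. Let $x\le x'$, and use primes for quantities evaluated at $x'$, so that $L_i'\ge L_i$.

- In the first case, $a_i'\ge0=a_i$.
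- In the second case, $L_i'>m/2$, so $a_i'\ge1-c_{L_i'}\ge1-c_{L_i}=a_i$.
- In the third case, $L_i'>m/2$ and $x_l'\ge x_l>\alpha/L_i\ge\alpha/L_i'$ for all $l\ne i$, so $a_i'=1$.

Now consider the distribution with mass $a_i$ at $\alpha/L_i$ and mass $1-a_i$ at $\gamma_{L_i}\alpha$. Its quantile function is
$$
\tau_{i,u}(x)=\begin{cases}\alpha/L_i, & 0<u\le a_i,\\ \gamma_{L_i}\alpha, & a_i<u<1.\end{cases}
$$
For fixed $u\in(0,1)$, this is non-increasing in $x$. To see this, let $x\le x'$. If $u\le a_i$, then $u\le a_i'$ and $\tau_{i,u}(x')=\alpha/L_i'\le\alpha/L_i$. If $u>a_i$, then $\tau_{i,u}(x')\le\gamma_{L_i'}\alpha\le\gamma_{L_i}\alpha$.

Put
$$
w_i=\alpha\int_0^1\frac{\mathbf 1\{x_i\le\tau_{i,u}\}}{\tau_{i,u}}\,du
=a_iL_i\,\mathbf 1\Big\{x_i\le\frac{\alpha}{L_i}\Big\}+\frac{1-a_i}{\gamma_{L_i}}\,\mathbf 1\{x_i\le\gamma_{L_i}\alpha\}.
$$
Then $w_i\ge0$, and Lemma 1 with Fubini's theorem gives
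$$
E(w_i)\le\alpha. \tag{8}
$$

**Step 3: On $\mathcal E$, the weights sum to at least $m$.** Fix $x\in\mathcal E$, write $j=L(x)$, and let $B=\{i:x_i\le\gamma_j\alpha\}$. We have $y_j\le\gamma_j\alpha$ and, if $j>1$, $y_{j-1}>\gamma_{j-1}\alpha\ge\gamma_j\alpha$. Hence $|B|=m-j+1$.

The inequality $y_l\le\gamma_l\alpha$ says that at most $l-1$ coordinates exceed $\gamma_l\alpha$. For $i\in B$ and $l\le j$, replacing $x_i$ by $0$ does not change this count. Therefore $L_i=j$ for every $i\in B$.

If $j\le m/2$, each $i\in B$ has $a_i=0$ and $w_i=m/(m-j+1)$. Thus $\sum_{i\in B}w_i=m$.

If $j>m/2$, then $\gamma_j=c_j$. The set $A=\{i:x_i\le\alpha/j\}\subseteq B$ is non-empty because $x\in\mathcal E$. Each $i\in B\setminus A$ therefore has $a_i=1-c_j$ and $w_i=1$. There are two cases.

- If $|A|=1$, its element has $a_i=1$ and $w_i=j$. Then $\sum_{i\in B}w_i=j+(m-j)=m$.
- If $|A|\ge2$, each $i\in A$ has $a_i=1-c_j$, so $w_i=j(1-c_j)+1=(j-1)/2+1$. Then
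$$
\sum_{i\in B}w_i=(m-j+1)+|A|\,\frac{j-1}{2}\ge m .
$$

Combining Steps 1 and 3 with (8), we obtain
$$
\mathrm{FWER}\le P(\mathcal E)\le\frac1m\sum_{i=1}^mE(w_i)\le\alpha .\qquad\square
$$

### Appendix B: A Necessary Condition for Validity

A non-negative function $f$ is MTP$_2$ if $f(x\wedge x')f(x\vee x')\ge f(x)f(x')$ for all $x,x'$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Products of MTP$_2$ functions are MTP$_2$. We use the FKG inequality in the following form: under an MTP$_2$ density, any two bounded non-decreasing functions have non-negative covariance (Karlin and Rinott, 1980).

This inequality gives condition (2) of Theorem 1 for every MTP$_2$ density $f$. For $t<t'$, apply it to the normalized density $f(x)\mathbf 1\{x_i\le t'\}$ and the functions $\mathbf 1_D$ and $\mathbf 1\{x_i>t\}$. The result is $P(D\mid x_i\le t)\le P(D\mid x_i\le t')$.

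Let $S\subseteq\{1,\ldots,n\}$ be partitioned into non-empty blocks $B_1,\ldots,B_k$. For a given procedure, let $v_b$ be the probability of rejecting some $H_l$ with $l\in S$ when the p-values are independent and

- uniform on $[0,\alpha]$ for $l\in B_b$,
- uniform on $(\alpha,1]$ for $l\in S\setminus B_b$,
- equal to $0$ for $l\notin S$.

**Lemma 2.** *Suppose that a procedure rejects every hypothesis whenever all p-values are at most $\alpha$. If it is valid under positive dependence, then $\sum_{b=1}^kv_b\le1$.*

*Proof.* Take $I_0=S$, and set $p_l=0$ for $l\notin S$. Fix $s\in(0,\alpha]$ and put $\theta=(\alpha-s)/(1-s)$, so that $\theta+(1-\theta)s=\alpha$. With probability $\theta$, label all blocks small. Otherwise, label each block small independently with probability $s$. Given the labels, draw the null p-values independently, uniformly on $[0,\alpha]$ in small blocks and uniformly on $(\alpha,1]$ in the others. Each block is small with probability $\alpha$, so each null p-value is uniform on $[0,1]$.

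For $x\in[0,1]^S$, let $T(x)=\{l:x_l\le\alpha\}$. The joint density is
$$
(1-\theta)\,\mathbf 1\{T(x)\text{ is a union of blocks}\}\,\Big(1+\frac{\theta\,\mathbf 1\{T(x)=S\}}{(1-\theta)s^k}\Big)\prod_{l\in S}g_l(x_l).
$$
Here the empty union is allowed. For $l\in B_b$, the function $g_l$ equals $s^{1/|B_b|}/\alpha$ on $[0,\alpha]$ and $(1-s)^{1/|B_b|}/(1-\alpha)$ on $(\alpha,1]$.

We have $T(x\wedge x')=T(x)\cup T(x')$ and $T(x\vee x')=T(x)\cap T(x')$. The first indicator is MTP$_2$ because unions of blocks are closed under union and intersection. The factor in parentheses is MTP$_2$ because $T(x\wedge x')=S$ if either $T(x)$ or $T(x')$ equals $S$, and $T(x\vee x')=S$ if both do. A product of univariate functions is MTP$_2$. Hence the density is MTP$_2$, and both conditions of Theorem 1 hold.

Count only the first mixture component and those outcomes of the second with exactly one small block. Validity gives
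$$
\theta+(1-\theta)s(1-s)^{k-1}\sum_{b=1}^kv_b\ \le\ \mathrm{FWER}\ \le\ \alpha=\theta+(1-\theta)s .
$$
Thus $(1-s)^{k-1}\sum_bv_b\le1$. Letting $s\downarrow0$ completes the proof. $\square$

We also need the probabilities $v_b$ for one particular partition.

**Lemma 3.** *Consider a hybrid procedure with arbitrary constants, and let $2\le j\le n-1$. Partition a set $S$ of size $j+1$ into one pair and $j-1$ singletons. Then each singleton has $v_b\ge1/(j+1)$, and the pair has*
$$
v_b\ge\frac{2}{j+1}+\frac{2}{j(j+1)}\Big(c_j-\frac{j+1}{2j}\Big). \tag{9}
$$

*Proof.* When the small block is a singleton, exactly $j$ p-values exceed $\alpha$. If the small p-value is at most $\alpha/(j+1)$, then $J=j+1$ and its hypothesis is rejected.

When the small block is the pair, exactly $j-1$ p-values exceed $\alpha$. Write the two small p-values as $\alpha U$ and $\alpha U'$, with $U,U'$ independent and uniform on $[0,1]$. Consider the disjoint events
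$$
F_1=\{U\vee U'\le c_j,\ U\wedge U'\le1/j\},\qquad F_2=\{U\vee U'>c_j,\ U\wedge U'\le1/(j+1)\}.
$$
On $F_1$ we have $J=j$, and on $F_2$ we have $J=j+1$. In both cases the smaller p-value of the pair leads to a rejection. Since $c_j\ge1/j$,
$$
P(F_1)+P(F_2)=\frac{2c_j}{j}-\frac1{j^2}+\frac{2(1-c_j)}{j+1},
$$
which equals the right side of (9). $\square$

### Appendix C: Proofs of Theorems 2 and 3

Every procedure in this appendix rejects all hypotheses when all p-values are at most $\alpha$, so Lemma 2 applies.

**Proof of Theorem 2(1).** Let $i\in\mathcal R(p)$, $S=\{i\}\cup\{l\ne i:p_l>\alpha\}$ and $m=|S|$. Suppose that $p_i>\alpha/m$.

If $m=1$, let $H_i$ be the only true null, with a uniform p-value, and set the other p-values to $0$. By monotonicity the FWER is at least $p_i>\alpha$, a contradiction.

If $m\ge2$, partition $S$ into singletons. When one singleton is small, Hochberg's procedure rejects its hypothesis if its p-value is at most $\alpha/m$. So every $v_b\ge1/m$. By monotonicity, $\mathcal R$ also rejects $H_i$ at every $p'$ with
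$$
\alpha/m<p_i'\le\min(p_i,\alpha),\qquad \alpha<p_l'\le p_l\ \ (l\in S\setminus\{i\}),\qquad p_l'=0\ \ (l\notin S).
$$
This box has positive probability when $\{i\}$ is the small block, so that block has $v_b>1/m$. Hence $\sum_bv_b>1$, contradicting Lemma 2. $\square$

**Proof of Theorem 2(2).** Suppose that $p$ has at most one coordinate in $(\alpha/2,\alpha]$, and let $i\in\mathcal R(p)$. We show that the hybrid procedure rejects $H_i$. Put $j=1+\#\{l\ne i:p_l>\alpha\}$. By part (1), $p_i\le\alpha/j$, so we are done if $J\le j$.

Assume that $J>j$. Then $j\le n-1$ and $q_j>c_j\alpha$. Exactly $j-1$ p-values exceed $\alpha$, so $q_j\in(c_j\alpha,\alpha]$. This forces $j\ge2$, and hence $p_i\le\alpha/2$. Thus $q_j=p_{i'}$ for some $i'\ne i$, and this is the only p-value in $(\alpha/2,\alpha]$. By (5), $J=j+1$. It remains to exclude $p_i>\alpha/(j+1)$.

Suppose that this inequality holds. Let $S$ consist of the pair $\{i,i'\}$ and the $j-1$ singletons $\{l\}$ with $p_l>\alpha$. Since $\mathcal R$ contains the hybrid procedure, the lower bounds of Lemma 3 hold for $\mathcal R$. With the constants (3), they sum to exactly one. By monotonicity, $\mathcal R$ also rejects $H_i$ at every $p'$ with
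$$
\frac{\alpha}{j+1}<p_i'\le p_i,\qquad c_j\alpha<p_{i'}'\le p_{i'},\qquad \alpha<p_l'\le p_l\ \ (l\in S\setminus\{i,i'\}),
$$
and $p_l'=0$ outside $S$. When the pair is the small block, this box has positive probability and is disjoint from $F_1\cup F_2$. Hence $\sum_bv_b>1$, contradicting Lemma 2.

So $\mathcal R$ agrees with the hybrid procedure at $p$. HHU is monotone, contains the hybrid procedure and is valid by Theorem 1, so the same conclusion applies to it. $\square$

**Proof of Theorem 3(1).** If $r_j\le\alpha/j$ for all $j$, the procedure is contained in Hochberg's, and hence in HHU. It is valid by Theorem 1.

Conversely, suppose that $r_m>\alpha/m$ for some $m$. Partition a set of size $m$ into singletons. When one singleton is small, its p-value is $q_m$, and $q_j>\alpha\ge r_j$ for $j<m$. Its hypothesis is therefore rejected if its p-value is at most $r_m$. Thus $\sum_bv_b\ge mr_m/\alpha>1$, and the procedure is invalid by Lemma 2. $\square$

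**Proof of Theorem 3(2).** Decreasing the constants can only increase $J$. Hence a hybrid procedure with $c_j\le(j+1)/(2j)$ for all $j$ is contained in HHU, and it is valid by Theorem 1.

Conversely, suppose that $c_j>(j+1)/(2j)$ for some $j\le n-1$. Then $j\ge2$, and Lemma 3 gives
$$
\sum_bv_b\ge1+\frac{2}{j(j+1)}\Big(c_j-\frac{j+1}{2j}\Big)>1 .
$$
The procedure is invalid by Lemma 2. $\square$

### Appendix D: Exact Error Rates

We measure the small p-values in units of $\alpha$, so that they are independent and uniform on $[0,1]$.

**Three hypotheses.** A step-up procedure with constants $(\alpha,\alpha/2,z\alpha)$, $z\le1/2$, has
$$
V_1=z,\qquad V_2=1-(1-z)^2+(1/2-z)^2=z+1/4 .
$$
Taking $z=1/3$ gives Hochberg's row of Table 1, and $z=(4+\alpha)/12$ gives Rom's.

Hommel's procedure and HHU both have $V_1=1/3$. With two small p-values $U$ and $U'$, each makes a rejection exactly when $U\wedge U'\le1/3$, or when $U\vee U'\le c$ and $U\wedge U'\le1/2$. Here $c=2/3$ for Hommel's procedure and $c=3/4$ for HHU. Thus
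$$
V_2=5/9+(c-1/3)^2-(c-1/2)^2,
$$
which equals $23/36$ and $2/3$, respectively. The same formula holds for a hybrid procedure with $c_2=c$. By (7), exact calibration under independence therefore gives $c_2=3/4$.

**Four hypotheses.** For the hybrid constants $(1,3/4,2/3)$, the events listed in the proof of Lemma 3 account for all rejections, so $V_1=1/4$ and $V_2=1/2$. Splitting according to $J=2,3,4$ gives
$$
V_3=\Big\{\big(\tfrac34\big)^3-\big(\tfrac14\big)^3\Big\}+\tfrac34\Big\{\big(\tfrac23\big)^2-\big(\tfrac13\big)^2\Big\}+\tfrac34\Big\{\big(\tfrac13\big)^2-\big(\tfrac1{12}\big)^2\Big\}=\frac{47}{64}.
$$
For four independent uniform p-values, the FWER is therefore $\alpha-\alpha^3(1-\alpha)/16<\alpha$. The FWER is non-decreasing in $c_3$, so exact calibration requires $c_3>2/3$.
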